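# Lagrangians in Toric Manifolds as Local Systems on SYZ Fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every object $K$ of the derived Fukaya category of a monotone toric manifold, $K\oplus K[1]$ is isomorphic to the monotone torus fiber with a local system of finite rank. This holds over $\mathbb Z$ and over every field, and it extends the theorem of Cho, Hong and Lee on the anti-diagonal in $\mathbb CP^1\times\mathbb CP^1$. Over an algebraically closed field we find the least possible rank up to a constant factor, and we decide when $K$ itself is a local system. We also compute the matrix factorization of the anti-diagonal in $X\times X$, and treat non-monotone toric manifolds.

## 1 Introduction

In the Strominger–Yau–Zaslow picture [SYZ], a point of the mirror is a Lagrangian torus fiber with a rank one local system. Other Lagrangians are studied through their Floer complexes with these fibers. Chan and Leung [CL] used such complexes to obtain matrix factorizations, and Cho, Hong and Lee [CHLe] carried this out for the anti-diagonal $A\subset \mathbb CP^1\times\mathbb CP^1$. They also proved an isomorphism predicted by Kapustin and Li [KL]:
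$$A\oplus A[1]\cong T_{1,-1}\oplus T_{-1,1}.\tag{1.1}$$
The right side is one torus with a local system of rank two. We show that this is a general feature of toric Fukaya categories.

Cho, Hong and Lau [CHL1] later turned the construction into a functor. Evans and Lekili [EL] proved that the fibers split-generate the Fukaya category of a monotone toric manifold over an algebraically closed field. Smith gave another proof [S2], and identified the summand generated by any monotone torus at an isolated critical point with a category of matrix factorizations [S1, S3]. A generation criterion without monotonicity is due to Abouzaid, Fukaya, Oh, Ohta and Ono [AFOOO].

These theorems present a Lagrangian as a direct summand of an iterated cone of fibers. They identify neither the cone nor the complementary summand. The later results closest to (1.1) use Koszul complexes. In [EL], $T\times T$ is a Koszul twisted complex on the diagonal. In [S3, Theorem E], two tori generating the same summand become isomorphic after each is replaced by $2^{n-1}$ copies of itself and of its shift.

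Let $X$ be a closed monotone toric manifold of dimension $2n$, with monotone fiber $T$ and potential $W$. The coefficient ring $\Bbbk$ is $\mathbb Z$ or a field. We begin with the anti-diagonal $A=\{(p,c(p))\}\subset X\times X$, where $c$ is complex conjugation. Since $A$ need not be spin, we use the background class $\mathrm{pr}_1^*w_2(X)$. The potential of $T\times T$ is then $W(y)-W(x)$.

**Proposition 1.1.** *Up to shift, the anti-diagonal corresponds to the Koszul matrix factorization associated with an expression $W(y)-W(x)=\sum_i(x_i-y_i)w_i(x,y)$.*

Our main theorem concerns arbitrary objects. Write $\mathcal D$ for the split-closed derived Fukaya category of $X$ at a potential value $\lambda\in\Bbbk$. Write $T_E$ for the fiber $T$ with a local system $E$ of finite rank on which $W$ acts as $\lambda$.

**Theorem 1.2.** *Let $\Bbbk$ be $\mathbb Z$ or any field.*

1. *For every $K\in\mathcal D$ there is a local system $E$ of finite rank with*
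$$K\oplus K[1]\cong T_E .$$
*If $K$ is a Lagrangian transverse to $T$, one can take $\operatorname{rk}E\le C_X\,|K\cap T|$, where $C_X$ depends only on $X$.*
2. *Up to isomorphism, the objects $T_E$ are closed under shifts and cones.*
3. *The mirror functor is an equivalence from $\mathcal D$ to the idempotent completion of the singularity category of $\Bbbk[H_1(T)]/(W-\lambda)$. It sends $T_E$ to the module $E$.*

Over algebraically closed fields, the equivalence in part 3 is known from the works above, and we use their generation theorem. To our knowledge, parts 1 and 2 and the equivalence over $\mathbb Z$ are new.

The next theorem shows how far part 1 can be improved. Let $r(K)$ be the least possible rank of $E$. Let $h(K)=\sum_\rho\dim HF^*(K,T_\rho)$, summed over the rank one local systems with $W(\rho)=\lambda$.

**Theorem 1.3.** *Let $\Bbbk$ be an algebraically closed field and $K\in\mathcal D$.*

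1. *We have $2^{1-n}h(K)\le r(K)\le C_X\,h(K)$.*
2. *If $n\ge2$, then $K$ itself is isomorphic to some $T_E$ if and only if $[K]=0$ in $K_0(\mathcal D)$.*

In particular, the summand $K[1]$ cannot be omitted for a Lagrangian of nonzero Euler characteristic. The lower bound is attained in (1.1). We do not determine the best constant $C_X$.

For the anti-diagonal there is an explicit local system. Regard the Jacobian ring $\operatorname{Jac}(W)$ as a local system on $T\times T$, with both $x_i$ and $y_i$ acting as the $i$-th coordinate.

**Theorem 1.4.** *Over $\mathbb Z$ and over any field,*
$$(A\oplus A[1])^{\oplus 2^{n-1}}\cong (T\times T)_{\operatorname{Jac}(W)} .$$
*Over an algebraically closed field and for $m\ge1$, the object $(A\oplus A[1])^{\oplus m}$ is a direct sum of shifts of rank one local systems on $T\times T$ if and only if $W$ is Morse and $2^{n-1}$ divides $m$.*

For $X=\mathbb CP^1$ and $\operatorname{char}\Bbbk\ne2$ this is (1.1). In all other dimensions, and in characteristic two, one copy of $A\oplus A[1]$ requires an indecomposable local system of higher rank.

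Finally, we remove monotonicity. Here several fibers may be needed, and local systems of higher rank are defined as matrix-valued bounding cochains (see Section 6).

**Theorem 1.5.** *Let $X$ be any compact toric manifold, and work over the Novikov field. If $K$ is split-generated by torus fibers, then $K\oplus K[1]$ is a finite direct sum of fibers with local systems of finite rank. Both parts of Theorem 1.3 hold for such sums, with $K_0$ taken in the category split-generated by the fibers.*

The criterion of [AFOOO], which its authors apply to all compact toric manifolds, supplies the hypothesis for every weakly unobstructed Lagrangian. See also [S2, Theorem L], proved under foundational assumptions. We only quote this generation statement; the proof of Theorem 1.5 does not use it.

## 2 Preliminaries

Gradings are modulo two, and $\operatorname{Hom}^*(Y,Z)=\operatorname{Hom}(Y,Z)\oplus\operatorname{Hom}(Y,Z[1])$.

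We use the monotone Fukaya category of a closed monotone manifold $X$ as in [Sh]. Its structure constants are integer counts, so it is defined over $\Bbbk$. A *brane* is a closed connected oriented monotone Lagrangian whose fundamental group has trivial image in $\pi_1(X)$, with a spin structure and a rank one local system. In statements about the anti-diagonal, spin structures are relative to the background class.

Fix such a Lagrangian torus $L$, with potential $W_L$, and fix $\lambda\in\Bbbk$ with $W_L\neq\lambda$. Put
$$S=\Bbbk[H_1(L)]=\Bbbk[x_1^{\pm1},\dots,x_n^{\pm1}],\qquad R=S/(W_L-\lambda).$$
Local systems on $L$ are $S$-modules. They weight the counts of polygons by parallel transport, as in [Ab, Ko]. If $K$ has disc count $\lambda$, the Floer complex equation on $CF(K,(L,E))$ reads
$$m_1^2=\pm(W_L-\lambda).\tag{2.1}$$

We call an $R$-module a *lattice* if it is free of finite rank over $\Bbbk$. The category $\mathcal F_\lambda$ has as objects the branes with disc count $\lambda$ and the pairs $L_E=(L,E)$, where $E$ is a lattice. Perturbation data depend only on the underlying Lagrangians. Let $\mathcal D$ be the idempotent completion of $H^0\mathrm{Tw}\,\mathcal F_\lambda$.

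Over a field we use two standard facts. A brane satisfies $\dim HF^*(K,K)\le\dim H^*(K)$ [Oh]. For $K_0,K_1\in\mathcal F_\lambda$, composition followed by the trace is a perfect pairing [Sh]:
$$HF^*(K_1,K_0)\otimes HF^*(K_0,K_1)\to HF^*(K_0,K_0)\to\Bbbk .\tag{2.2}$$

Next we recall matrix factorizations. Here $S$ may also be a power series ring over a field, $w\in S$ is nonzero, and $R=S/(w)$. A matrix factorization is a finite free graded $S$-module $M$ with an odd endomorphism $\delta$ such that $\delta^2=w$. Put $\overline M=\operatorname{coker}(M^{\rm odd}\to M^{\rm even})$. Let $D_{\rm sg}(R)$ be the quotient of $D^b(\operatorname{mod}R)$ by the perfect complexes, and let $\mathcal S$ be its idempotent completion. The following facts are in [Ei, Bu, Or1].

* **(M1)** The functor $M\mapsto\overline M$ is an exact equivalence from the homotopy category of matrix factorizations to $D_{\rm sg}(R)$. Hence $[2]\cong\mathrm{id}$, and the partial derivatives of $w$ act as zero. The periodic complex $M\otimes_SR$ and its dual are acyclic.
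* **(M2)** For a finitely generated $R$-module $E$ we have $H^*\operatorname{Hom}_S(M,E)=\operatorname{Hom}^*_{\mathcal S}(\overline M,E)$. This is natural in both variables and compatible with connecting maps.
* **(M3)** If $\operatorname{Ext}^i_R(N,R)=0$ for $i>d$, then $\operatorname{Ext}^m_R(N,N')=\operatorname{Hom}_{\mathcal S}(N,N'[m])$ for $m>d$.

We also use the following, from [Dy, KMV, Or2].

* **(M4)** Suppose that $\Bbbk$ is an algebraically closed field and $R/(\partial_1w,\dots,\partial_nw)$ is finite-dimensional. Then completion at the singular points gives $\mathcal S\simeq\prod_\rho D_{\rm sg}(\widehat R_\rho)$. Each factor is idempotent complete and is split-generated by the residue field. Each of its objects is represented by a factorization with entries in the maximal ideal.

Now let $X$ be monotone toric. The primitive generators $v_j$ of its fan are the vertices of a simplicial polytope with $0$ in its interior. The vertices of each facet form a basis of $\mathbb Z^n$. The potential of $T$ is $W=\sum_jx^{v_j}$ [CO]. We need the generation theorem in this form.

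**Theorem 2.1** ([EL, Corollary 7.2.1]; see also [S2]). *Over an algebraically closed field, every brane in $X$ is split-generated by rank one local systems on $T$.*

The next lemma provides the finiteness needed over $\mathbb Z$. Put $\theta_i=x_i\,\partial/\partial x_i$.

**Lemma 2.2.** *Let $z_j=\pm x^{v_j}$, with any signs, and $W=\sum z_j$. Let $s_1=W,s_2,\dots,s_n$ be the first $n$ elementary symmetric functions of the $z_j$. Then $(\theta_1W,\dots,\theta_nW)$ and $(s_1,\dots,s_n)$ define finite flat maps $\operatorname{Spec}\mathbb Z[x^{\pm1}]\to\mathbb A^n_{\mathbb Z}$.*

*Proof.* We check the valuative criterion of properness. Let $x$ be a point of the torus over a discretely valued field, with valuation vector $u\ne0$. The indices minimizing $\langle u,v_j\rangle$ form a set $I$ corresponding to a proper face, and the minimum is negative. Thus $1\le|I|\le n$, and $(v_j)_{j\in I}$ extends to a basis.

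In $s_{|I|}$, the term $\prod_{j\in I}z_j$ is the unique term of least valuation. So $s_{|I|}(x)$ is not integral. Choose $a\in\mathbb Z^n$ pairing to $1$ with one $v_j$, $j\in I$, and to $0$ with the other $v_j$, $j\in I$. Then $\sum a_i\theta_iW=\sum\langle a,v_j\rangle z_j$ also has a unique term of least valuation, and is not integral.

Both maps are therefore proper and affine, hence finite. A finite map between integral regular schemes of the same dimension is flat. ∎

It follows that the $\theta_iW$ form a regular sequence, and that $\operatorname{Jac}(W)=S/(\theta_1W,\dots,\theta_nW)$ is free of finite rank over $\Bbbk$. For $W=\sum x^{v_j}$ this rank is $\chi(X)=\dim H^*(X)$, by the computation over $\mathbb C$ in [Ba].

## 3 Cho–Hong–Lau's construction and local systems

Let $\mathbb L=(L,S)$ be the torus with its universal local system. By (2.1), $CF(K,\mathbb L)$ is a matrix factorization for each $K\in\mathcal F_\lambda$. Counting polygons with one side on $\mathbb L$ makes this a cohomologically unital $A_\infty$ functor [CHL1, S2]. We dualize to make it covariant, and set
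$$GK=\operatorname{Hom}_S(CF(K,\mathbb L),S).$$
This is a factorization of $w=\pm(W_L-\lambda)$; the sign plays no role. We obtain an exact functor $G:\mathcal D\to\mathcal S$.

For a lattice $E$, the definitions give
$$CF(K,L_E)=CF(K,\mathbb L)\otimes_SE=\operatorname{Hom}_S(GK,E).$$
This is an equality of right $\mathcal F_\lambda$-modules. By (M2) there is an isomorphism, natural in $K\in\mathcal D$,
$$\operatorname{Hom}_{\mathcal D}(K,L_E)\cong\operatorname{Hom}_{\mathcal S}(GK,E).\tag{3.1}$$

Call $K$ *visible* if $G:\operatorname{Hom}^*(K',K)\to\operatorname{Hom}^*(GK',GK)$ is bijective for all $K'\in\mathcal D$. It suffices to test $K'\in\mathcal F_\lambda$. The visible objects form a thick subcategory.

**Lemma 3.1.** *Let $E$ be a lattice.*

1. *If $K$ is visible and $GK\cong E$, then $K\cong L_E$.*
2. *If $GL_E\cong E$, then $L_E$ is visible.*

*Proof.* In the first case, (3.1) shows that $K$ and $L_E$ represent the same functor.

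For the second, let $\epsilon:GL_E\to E$ correspond to the identity under (3.1). By naturality, (3.1) is the map $a\mapsto\epsilon\circ Ga$. Hence a given isomorphism $\phi:GL_E\to E$ equals $\epsilon\circ Ga$ for some $a$. So $\phi^{-1}\epsilon$ has a right inverse in $\operatorname{End}(GL_E)$. This algebra is finitely generated as an $S$-module, so $\phi^{-1}\epsilon$ is invertible. Thus $\epsilon$ is an isomorphism, and (3.1) says that $L_E$ is visible. ∎

To compute $G$ we need only the leading term of the differential. The argument is of the kind used in [CHL1, S1].

**Lemma 3.2.** *Let $M=\bigoplus_{p\ge0}M_p$ be a matrix factorization, with $M_p$ of parity $p$. Suppose that $\delta=\sum_{j\ge0}\delta_j$ with $\delta_j(M_p)\subset M_{p-1+2j}$. Suppose that the homology of $(M,\delta_0)$ is a module $N$ concentrated in degree zero. Then $wN=0$, and $\overline M\cong N$ in $\mathcal S$.*

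*Proof.* On $M_0$ we have $w=\delta_0\delta_1$, so $wN=0$. The projection $\epsilon:M\to N$ is closed, and its kernel $M'$ is exact for $\delta_0$. By (M2) and Yoneda's lemma, it suffices to show that $\operatorname{Hom}_S(P,M')$ is acyclic for every matrix factorization $P$.

Decompose a cocycle according to the degree $p$ in $M'$. Only $\delta_0$ lowers $p$, so the lowest component is killed by $\delta_0$. As $P$ is free, that component equals $\delta_0\psi$ for some $\psi$. Subtracting the coboundary of $\psi$ raises the lowest degree. The process stops because $M$ has finite rank. ∎

For example, if $w=\sum a_ib_i$ with $(a_i)$ a regular sequence, the Koszul factorization $\sum_i(a_i\iota_i+b_i\,e_i\wedge)$ represents $S/(a_i)$. In particular, $\dim\operatorname{Hom}^*(\Bbbk_\rho,\Bbbk_\rho)=2^n$ at a singular point $\rho$ over a field.

**Proposition 3.3.** *Let $K\in\mathcal F_\lambda$ carry the local system $E'$, and suppose that its Lagrangian meets $L$ cleanly in a subtorus $C$. There is a character $\sigma:\pi_1(C)\to\{\pm1\}$, independent of $\Bbbk$ and $E'$, such that*
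$$N=S\otimes_{\Bbbk[\pi_1(C)]}(E'\otimes\sigma)$$
*is killed by $w$, and $GK\cong N$ up to shift. Moreover, for every lattice $E$ we have $GL_E\cong E$, and $L_E$ is visible.*

*Proof.* Up to homotopy equivalence, $GK$ is independent of the Floer datum. Choose a Hamiltonian of small size $\varepsilon$ extending a Morse function on $C$, whose chords are the critical points. Grade $CF(K,\mathbb L)$ by the Morse index. Modulo two this is the Floer grading, up to an overall shift.

Since $C$ is connected, a rigid strip can be closed up along paths in $C$. The resulting class has an even Maslov number $\mu$, and the strip raises the Morse index by $1-\mu$. By monotonicity its energy is $\tau\mu+O(\varepsilon)$ for a fixed $\tau>0$. Thus $\mu\ge0$, and the strips with $\mu=0$ have small energy.

By the local computation of Poźniak [Po], with signs as in [Sc], these strips give the Morse cochain complex of $C$. Its coefficients are $\operatorname{Hom}(E',S)\otimes\sigma$, where $\sigma$ is the orientation local system. For $K=L_E$ this is Oh's computation [Oh]; then $\sigma$ is trivial and there is no shift.

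After dualizing over $S$, the leading term has homology $\operatorname{Tor}^{\Bbbk[\pi_1(C)]}_*(S,E'\otimes\sigma)$. As $S$ is free over $\Bbbk[\pi_1(C)]$, this is $N$ in degree zero. Apply Lemma 3.2. For $K=L_E$ we get $N=E$, and Lemma 3.1 gives visibility. ∎

## 4 Anti-diagonal $A$ in $X\times X$

In this section $L=T\times T$ and $S=\Bbbk[x^{\pm1},y^{\pm1}]$. If $D\subset X$ is the toric boundary divisor, then $D\times X$ is dual to the background class and is disjoint from $L$. Together with the standard spin structure, it defines a relative spin structure on $L$. Each disc of Maslov index two in the first factor meets $D$ once and acquires a minus sign. Hence
$$W_L=W(y)-W(x).$$
The anti-diagonal is simply connected, monotone and relatively spin. Let $\lambda_A\in\mathbb Z$ be its disc count, and put $\mathcal O_\Delta=S/(x_1-y_1,\dots,x_n-y_n)$.

*Proof of Proposition 1.1.* Conjugation preserves $T$ and acts on it by inversion. Thus $A$ meets $L$ cleanly in $C=\{(t,t^{-1})\}$. Apply Proposition 3.3 over $\mathbb Z$. It gives
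$$N=S/\big(x^\gamma-\sigma(\gamma)y^\gamma:\gamma\in\mathbb Z^n\big).$$
Since $W_L-\lambda_A$ kills $N$, we have
$$\sum_j\big(1-\sigma(v_j)\big)y^{v_j}=\lambda_A\quad\text{in }\mathbb Z[y^{\pm1}].$$
The $v_j$ are distinct, nonzero and span $\mathbb Z^n$. Therefore $\lambda_A=0$ and $\sigma=1$. So $GA\cong\mathcal O_\Delta$ up to shift, over every $\Bbbk$. By Lemma 3.2 this module is represented by the stated Koszul factorization. ∎

For $\mathbb CP^1$, the substitution $x\mapsto-x$ returns to the standard spin structure. It gives the factorization $(x+y)(1+1/xy)$ of [CHLe], up to signs of the factors.

**Lemma 4.1.** *As an $S$-module, $\operatorname{Hom}^*(\mathcal O_\Delta,\mathcal O_\Delta)\cong\operatorname{Jac}(W)$. In $\mathcal S$ we have*
$$\operatorname{Jac}(W)\cong(\mathcal O_\Delta\oplus\mathcal O_\Delta[1])^{\oplus2^{n-1}}.$$

*Proof.* On the diagonal, $w_i$ restricts to $-\partial_iW$. By (M2), the first group is the Koszul cohomology of this regular sequence.

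The module $\operatorname{Jac}(W)$ is obtained from $\mathcal O_\Delta$ by taking successively the cones of $\theta_1W(y),\dots,\theta_nW(y)$. Each of these acts as zero in $\mathcal S$ by (M1). ∎

## 5 Lagrangian Floer cohomology in monotone toric manifolds

The proof of the main theorem has two parts. We first show that the relevant objects are visible. We then show that cones in $\mathcal S$ can be realized by lattices.

### 5.1 Floer cohomology

In this subsection $L$ is either $T\subset X$ or the torus $T\times T$ of Section 4. In both cases Lemma 2.2 applies to $W_L$.

**Lemma 5.1.** *Let $K$ be a brane. If $K\otimes k$ is visible for every homomorphism from $\Bbbk$ to an algebraically closed field $k$, then $K$ is visible.*

**Lemma 5.2.** *For $L=T\subset X$, every object of $\mathcal D$ is visible.*

**Lemma 5.3.** *The anti-diagonal is visible.*

*Proof of Lemma 5.1.* For $K'\in\mathcal F_\lambda$, let $Z$ be the cone of $CF(K',K)\to\hom(GK',GK)$. It is a complex of free $\Bbbk$-modules, and its formation commutes with change of coefficients. If $\Bbbk$ is a field, the claim follows at once.

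Let $\Bbbk=\mathbb Z$. The cohomology of $\hom(GK',GK)$ is a finitely generated module over $\operatorname{Jac}(W_L)$, by (M1). So $H^*(Z)$ is a finitely generated abelian group, by Lemma 2.2. For every prime $p$, the group $H^*(Z)\otimes\overline{\mathbb F}_p$ injects into $H^*(Z\otimes\overline{\mathbb F}_p)=0$. Hence $H^*(Z)=0$. ∎

*Proof of Lemma 5.2.* The objects $T_E$ are visible by Proposition 3.3. Over an algebraically closed field, Theorem 2.1 then shows that all branes are visible. Lemma 5.1 extends this to $\Bbbk$. These objects split-generate $\mathcal D$. ∎

*Proof of Lemma 5.3.* Because of the background class, we argue without Theorem 2.1. By Lemma 5.1 we may work over a field. Put
$$A^\sharp=(A\oplus A[1])^{\oplus2^{n-1}},\qquad E=\operatorname{Jac}(W).$$
By Section 4, $GA^\sharp\cong E$. Since $L_E$ is visible, there is $u:A^\sharp\to L_E$ with $Gu$ invertible.

Suppose that $a\in\operatorname{Hom}^*(L_E,A^\sharp)$ satisfies $Ga=0$. For every $b\in\operatorname{Hom}^*(A^\sharp,L_E)$ we get $G(ba)=0$, and so $ba=0$. By (2.2), $a=0$. Thus
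$$G:\operatorname{Hom}^*(L_E,A^\sharp)\to\operatorname{Hom}^*(GL_E,GA^\sharp)$$
is injective. By (2.2) and (3.1), both sides have dimension $\dim\operatorname{Hom}^*(E,E)$, so the map is bijective.

Write $(Gu)^{-1}=Gv$. Then $uv=\mathrm{id}$, and $A^\sharp\cong L_E\oplus Z$ for some $Z$. By Lemma 4.1,
$$\dim\operatorname{Hom}^*(A^\sharp,A^\sharp)\le4^n\dim H^*(X)=4^n\dim\operatorname{Jac}(W)=\dim\operatorname{Hom}^*(L_E,L_E).$$
Hence $Z=0$. So $A$ is a summand of the visible object $L_E$. ∎

### 5.2 Cones

This subsection is algebraic, and $S$ may be a Laurent polynomial ring or a power series ring as in Section 2. Put $d=n-1$. A sequence $f=(f_1,\dots,f_d)$ in $R$ is *admissible* if it is regular and $R'=R/(f)$ is a lattice.

**Lemma 5.4.** *Suppose that $\Bbbk$ is a field, or that $W_L$ is as in Lemma 2.2. Then every ideal $I\subset R$ with $R/I$ finitely generated over $\Bbbk$ contains an admissible sequence. In the toric case, the Jacobian ideal contains one for which $\operatorname{rk}R'$ is independent of $\Bbbk$ and $\lambda$.*

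*Proof.* We may assume that $R\neq0$ and, after shrinking $I$, that $I$ is proper. Over a field, $R$ is Cohen–Macaulay of pure dimension $d$, and $I$ has height $d$. So $I$ contains a regular sequence of length $d$, whose quotient is finite-dimensional.

In the toric case, $R$ is finite and flat over $\Bbbk[s_2,\dots,s_n]$ by Lemma 2.2. Choose monic polynomials $\chi_p$ of positive degree with $\chi_p(s_{p+1})\in I$, and put $f_p=\chi_p(s_{p+1})$. This sequence is admissible by flatness. For the last statement, let $\chi_p$ be the characteristic polynomial of $s_{p+1}$ on $\operatorname{Jac}(W_L)$ over $\mathbb Z$. ∎

Part 1 of the next proposition is the usual Koszul splitting; compare [DT, S3]. Part 2 is what allows us to reduce its $2^d$ summands to two.

**Proposition 5.5.** *Let $f$ be admissible, let $M$ be a matrix factorization of total rank $2r$, and put $N=\overline M/(f)\overline M$.*

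1. *The module $N$ is a lattice of rank at most $r\operatorname{rk}R'$. If each $f_i$ acts as zero on $\overline M$ in $\mathcal S$, then $N\cong\bigoplus_i\overline M[i]^{\oplus\binom di}$.*
2. *Let $N'$ be a lattice killed by $f$, and let $u:N\to N'$ be a morphism in $\mathcal S$. Then the cone of $u$ is isomorphic to a lattice of rank at most $\operatorname{rk}N'+8^d\,r\operatorname{rk}R'$.*

*Proof.* By (M1), $\overline M$ has a free resolution $P$ of rank $r$ in each degree, and it is an infinite syzygy. So $\operatorname{Tor}^R_{>0}(\overline M,Z)=0$ whenever $Z$ has finite projective dimension. It follows that $f$ is regular on $\overline M$, and that $N$ embeds in $(R')^r$. Thus $N$ is a lattice of the stated rank.

Moreover, $N$ is obtained from $\overline M$ by taking successively the cones of $f_1,\dots,f_d$. If these act as zero on $\overline M$, they act as zero on any sum of shifts of $\overline M$. Each cone then splits, which proves part 1.

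For part 2, put
$$B=R/(f_1^2,\dots,f_d^2).$$
Locally along the zero set of $f$, a regular sequence may be permuted and its members raised to powers. Hence $B$ is filtered by $2^d$ copies of $R'$. In particular, it is a lattice of rank $2^d\operatorname{rk}R'$, and it has finite projective dimension over $R$.

*Step 1: two resolutions of $N$.* Let $\mathrm{Kos}$ be the Koszul complex of $f$ over $R$. Then $P\otimes_R\mathrm{Kos}$ is a free resolution of $N$ over $R$. Let $Q$ be the tensor product over $B$ of the $d$ complexes
$$\cdots\xrightarrow{f_i}B\xrightarrow{f_i}B\xrightarrow{f_i}B .$$
If $g$ is a non-zero-divisor on a module $Y$, then multiplication by $g$ on $Y/g^2Y$ has kernel equal to its image. Applying this locally to $f_1,\dots,f_d$ in turn shows that $\overline M\otimes_RQ$ resolves $N$. Since $\operatorname{Tor}_{>0}^R(\overline M,B)=0$, the complex $F=P\otimes_RQ$ is a free resolution of $N$ over $B$. Its ranks are
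$$\operatorname{rk}_BF_i=r\binom{i+d}{d}.$$

*Step 2: extensions descend to $B$.* The natural map $\mathrm{Kos}\to Q$ gives a comparison map $P\otimes\mathrm{Kos}\to F$. Since $f$ kills $N'$, the differential of $Q$ contributes nothing to $\operatorname{Hom}_B(F,N')$. This complex is therefore a direct sum of shifted copies of $\operatorname{Hom}_R(P,N')$, indexed by $\mathbb N^d$. Restriction to $P\otimes\mathrm{Kos}$ is the projection onto the copies indexed by $\{0,1\}^d$. Hence
$$\operatorname{Ext}^m_B(N,N')\to\operatorname{Ext}^m_R(N,N')\tag{5.1}$$
is surjective for every $m$.

*Step 3: the cone.* Let $m$ be the even number in $\{d+1,d+2\}$. By periodicity, we may regard $u$ as a morphism $N\to N'[m]$. We have $\operatorname{Ext}^{>0}_R(\overline M,R)=0$, so $\operatorname{Ext}^i_R(N,R)=0$ for $i>d$. By (M3) and (5.1), $u$ comes from a class in
$$\operatorname{Ext}^m_B(N,N')=\operatorname{Ext}^1_B(\Omega,N'),\qquad\Omega=\operatorname{im}(F_{m-1}\to F_{m-2}).$$
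Represent this class by an exact sequence $0\to N'\to E\to\Omega\to0$.

Free $B$-modules of finite rank vanish in $\mathcal S$. So the connecting morphism $N\to\Omega[m-1]$ is an isomorphism there. Its composite with the shifted extension class $\Omega[m-1]\to N'[m]$ is $\pm u$. Since $m$ is even, $E$ is isomorphic to the cone of $u$.

Finally, $\Omega$ is a submodule of $F_{m-2}$, so $\Omega$ and $E$ are lattices. It is also a quotient of $F_{m-1}$, so
$$\operatorname{rk}\Omega\le r\binom{2d+1}{d}\,2^d\operatorname{rk}R'\le8^d\,r\operatorname{rk}R'.\qquad∎$$

**Corollary 5.6.** *Assume the hypothesis of Lemma 5.4.*

1. *The objects of $\mathcal S$ isomorphic to lattices form a triangulated subcategory.*
2. *Let $Y$ be a summand of $\overline M$ in $\mathcal S$, and suppose that an admissible sequence $f$ acts as zero on $\overline M$. Then $Y\oplus Y[1]$ is isomorphic to a lattice of rank at most $8^d\operatorname{rk}R'\cdot\operatorname{rk}M$.*

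*Proof.* (1) Let $u:E\to E'$ be a morphism in $\mathcal S$ between lattices. Choose an admissible $f$ killing both. The kernel $E_1$ of a surjection $(R')^a\to E$ is a lattice, and $E_1\cong E[-1]\cong E[1]$ in $\mathcal S$. This gives closure under shifts.

Choose $M$ with $\overline M\cong E$ in $\mathcal S$. By Proposition 5.5(1), $N\cong E\oplus E''$, where $E''$ is a sum of copies of $E$ and $E_1$. Apply Proposition 5.5(2) to $u\oplus\mathrm{id}:N\to E'\oplus E''$. Its cone is the cone of $u$.

(2) By Proposition 5.5(1), $N\cong Y\oplus Y'$ for some $Y'$. The projector of $N$ onto $Y'$ has cone $Y\oplus Y[1]$; this device goes back to Thomason [Th]. Apply Proposition 5.5(2) with $N'=N$. The rank is at most $(1+8^d)\,r\operatorname{rk}R'\le 8^d\operatorname{rk}R'\cdot 2r$. ∎

### 5.3 Equivalence

*Proof of Theorem 1.2.* Take the admissible sequence $f$ in the Jacobian ideal from Lemma 5.4, and set
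$$C_X=8^{n-1}\operatorname{rk}R/(f).$$
By (M1), $f$ acts as zero on all of $\mathcal S$.

The functor $G$ is fully faithful by Lemma 5.2, and $GT_E\cong E$ by Proposition 3.3. By Proposition 5.5(1), every object of $\mathcal S$ is a summand of a lattice. Since $\mathcal D$ is idempotent complete, $G$ is an equivalence. This proves part 3. Part 2 now follows from Corollary 5.6(1).

For $K\in\mathcal D$, Corollary 5.6(2) gives a lattice $E\cong GK\oplus GK[1]$. Hence $K\oplus K[1]\cong T_E$. If $K$ is a brane transverse to $T$, then $GK$ is represented by a factorization of total rank $|K\cap T|$. This gives the bound in part 1. ∎

*Proof of Theorem 1.4.* The isomorphism follows from Lemmas 3.1(1), 4.1 and 5.3. Now let $\Bbbk$ be algebraically closed. If $W$ is Morse, then $\operatorname{Jac}(W)=\bigoplus_\rho\Bbbk_{(\rho,\rho)}$. This proves the "if" statement.

Conversely, suppose that $(A\oplus A[1])^{\oplus m}$ is a sum of shifts of rank one local systems. Then $(\mathcal O_\Delta\oplus\mathcal O_\Delta[1])^{\oplus m}$ is a sum of shifts of residue fields. Morphism spaces between residue fields are semisimple $S$-modules. By Lemma 4.1, so is $\operatorname{Jac}(W)$. Thus $\operatorname{Jac}(W)$ is reduced, which means that $W$ is Morse.

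Fix a critical point $\rho$, and apply $\operatorname{Hom}^*(-,\Bbbk_{(\rho,\rho)})$. The Koszul factorizations give dimension $2^n$ for $\mathcal O_\Delta$ and $4^n$ for $\Bbbk_{(\rho,\rho)}$. Other residue fields give zero. Hence $4^n$ divides $2m\cdot2^n$. ∎

By Lemma 5.3, Corollary 5.6(2) and Lemma 3.1(1), the object $A\oplus A[1]$ is itself a local system on $T\times T$. Theorem 1.4 shows that for $n\ge2$ this local system cannot be semisimple.

**Remark 5.7.** Over a field, Proposition 3.3 and Corollary 5.6(1) apply to any monotone torus $L$ with $W_L\ne\lambda$, in any closed monotone manifold. So the objects $L_E$ always form a triangulated subcategory. If $K$ is a summand of one of them, the cone of the complementary projector shows that $K\oplus K[1]$ is again of the form $L_E$. This covers all the summands of Fukaya categories described in [S3].

### 5.4 Rank and Grothendieck class

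**Lemma 5.8.** *Let $\Bbbk$ be an algebraically closed field, $S=\Bbbk[[x_1,\dots,x_n]]$ and $0\ne w\in(x)^2$. Suppose that $R$ modulo its Jacobian ideal is finite-dimensional, and let $f$ be an admissible sequence in that ideal. For $Y\in D_{\rm sg}(R)$ put $h(Y)=\dim\operatorname{Hom}^*(Y,\Bbbk)$.*

1. *The least rank of a lattice isomorphic to $Y\oplus Y[1]$ lies between $2^{1-n}h(Y)$ and $8^{n-1}\dim R/(f)\cdot h(Y)$.*
2. *If $n\ge2$, then $Y$ is isomorphic to a lattice if and only if $[Y]=0$ in $K_0(D_{\rm sg}(R))$.*

*Proof.* (1) Represent $Y$ by a factorization with entries in the maximal ideal. By (M2), its total rank is $h(Y)$. Corollary 5.6(2) gives the upper bound. If $E\cong Y\oplus Y[1]$, a composition series of $E$ gives
$$2h(Y)=h(E)\le h(\Bbbk)\dim E=2^n\dim E .$$

(2) By Corollary 5.6, the lattices form a triangulated subcategory which is dense, meaning that every object is a summand of one of its members. Thomason's theorem [Th, Theorem 2.1] says that $Y$ lies in such a subcategory exactly when $[Y]$ lies in the image of its Grothendieck group. Here that image is generated by $[\Bbbk]$.

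As $n\ge2$, there is a prime $\mathfrak p$ with $\dim R/\mathfrak p=1$. The normalization of $R/\mathfrak p$ is a finitely generated $R$-module, isomorphic as a ring to $\Bbbk[[t]]$. The sequence
$$0\to\Bbbk[[t]]\xrightarrow{\,t\,}\Bbbk[[t]]\to\Bbbk\to0$$
shows that $[\Bbbk]=0$. ∎

*Proof of Theorem 1.3.* By Theorem 1.2(3) and (M4), we have $\mathcal D\simeq\prod_\rho D_{\rm sg}(\widehat R_\rho)$. Under this equivalence $T_E$ goes to the collection of completions of $E$. The sequence $f$ defining $C_X$ remains admissible in each $\widehat R_\rho$, and $\dim\widehat R_\rho/(f)\le\dim R/(f)$. Apply Lemma 5.8 to each component of $K$ and add the results. ∎

## 6 Non-monotone toric manifolds

Let $X$ be any compact toric manifold. Let $\Bbbk$ be the Novikov field over $\mathbb C$, which is algebraically closed. To a finite collection of Lagrangians with weak bounding cochains of potential value $\lambda$, [AFOOO] associates a strictly unital $A_\infty$ category with finite-dimensional morphism spaces. We pass to a strictly unital minimal model, and let $\mathcal D$ be its split-closed derived category.

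The fibers with nonzero Floer cohomology correspond to the critical points $\rho$ of the potential function. We include in the collection all such objects $T_\rho$ with critical value $\lambda$. The following properties come from [FOOO1, FOOO2].

* **(T1)** There are finitely many critical points, and they are isolated. The $T_\rho$ belong to different local summands of quantum cohomology, so they are mutually orthogonal.
* **(T2)** The algebra $HF^*(T_\rho,T_\rho)$ has dimension $2^n$. It is generated by odd classes $e_1,\dots,e_n$ coming from a basis of $H^1$.
* **(T3)** Classes in $H^1$ are weak bounding cochains. Thus there is an odd formal series $b=\sum x_ie_i+O(x^2)$ with $\sum_jm_j(b,\dots,b)=w\cdot1$. Here $w\in(x)^2$ is the Taylor series at $\rho$ of the potential minus $\lambda$.

The higher terms of $b$ allow for a change of model.

Fix $\rho$, and put $S=\Bbbk[[x_1,\dots,x_n]]$ and $R=S/(w)$. On a lattice $E$ the $x_i$ act as commuting nilpotent matrices. Substituting them into $b$ gives a twisted complex
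$$T_{\rho,E}=(T_\rho\otimes E,\ b).$$
We take this as the definition of the fiber with the local system $E$. By the divisor axiom, it corresponds to the holonomies $\rho_i\exp(x_i)$.

As in [CHL2], inserting $b$ into the operations makes $\hom(K,T_\rho)\otimes S$ a matrix factorization, functorially in $K$. Let $GK$ be its dual. Again $\hom(K,T_{\rho,E})=\operatorname{Hom}_S(GK,E)$ as right modules. So (3.1) and Lemma 3.1 remain valid.

The degree filtration used in Proposition 3.3 and in [S1] is no longer available. The next argument replaces it.

**Proposition 6.1.** *The functor $G$ restricts to an equivalence from the thick subcategory generated by $T_\rho$ to $D_{\rm sg}(R)$. It sends $T_{\rho,E}$ to $E$.*

*Proof.* Let $\epsilon:GT_\rho\to\Bbbk$ correspond to the unit under the isomorphism
$$HF^*(T_\rho,T_\rho)\cong\operatorname{Hom}^*(GT_\rho,\Bbbk).\tag{6.1}$$
Put $E_i=S/(x_i^2,\ x_j: j\ne i)$. This is an $R$-module because $w\in(x)^2$. The extension $0\to\Bbbk\to E_i\to\Bbbk\to0$ defines a morphism $\eta_i:\Bbbk\to\Bbbk[1]$.

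The differential of $\hom(T_\rho,T_{\rho,E_i})$ is $x_i\,m_2(e_i,-)$, up to sign. By (M2), composition with $\eta_i$ therefore corresponds under (6.1) to multiplication by $\pm e_i$. By (T2), the map
$$\operatorname{Hom}^*(\Bbbk,\Bbbk)\to\operatorname{Hom}^*(GT_\rho,\Bbbk),\qquad\eta\mapsto\eta\circ\epsilon,$$
is surjective. Both spaces have dimension $2^n$, so it is bijective.

The cone $Z$ of $\epsilon$ thus satisfies $\operatorname{Hom}^*(Z,\Bbbk)=0$. A factorization of $Z$ with entries in the maximal ideal then has rank zero. Hence $GT_\rho\cong\Bbbk$, and $T_\rho$ is visible by Lemma 3.1(2).

It follows that $G$ is fully faithful on the thick subcategory generated by $T_\rho$. It is essentially surjective by (M4). For a lattice $E$, choose $K$ in this subcategory with $GK\cong E$. Lemma 3.1(1) gives $K\cong T_{\rho,E}$. ∎

*Proof of Theorem 1.5.* By (T1), the category split-generated by the fibers is the product of the categories generated by the individual $T_\rho$. Proposition 6.1 identifies each factor with the singularity category of an isolated hypersurface singularity. Under this identification, local systems correspond to lattices. Apply Lemma 5.8 in each factor, and take for $C_X$ the largest of the finitely many constants obtained. ∎
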